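\documentclass{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\P{\mathbb{P}}
\def\M{\mathcal{M}}
\def\X{\mathcal{X}}
\def\G{\mathcal{G}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bun}{Bun}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Fl}{Fl}

\title{The algebra of conformal blocks outside types $A$ and $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Manon proposed to degenerate the moduli spaces of parabolic $G$-bundles to normal toric varieties. He did so for $SL_2$ and $SL_3$, and Fei has recently done so for all $SL_m$. We prove that this is impossible for every simple, simply connected group other than $SL_m$ and $Sp_{2m}$: for an open cone of weights, the genus $0$ moduli space has no normal toric degeneration, whatever the polarization. For $E_8$ we find a moduli space isomorphic to $\P^8/S_6$, and show that it has no Fano degeneration even to a nodal union of toric varieties. Both results come from identifying localizations of the algebra of conformal blocks with rings of invariants of centralizers of finite subgroups. In particular, certain $E_8$ fusion coefficients are dimensions of spaces of $S_6$-invariants.
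\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a simple, simply connected complex group $G$ and a smooth projective curve $C$ with distinct marked points $\vec p=(p_1,\dots,p_n)$. The line bundles $\LL(\delta)$ on the stack $\M_{C,\vec p}(G)$ of quasi-parabolic $G$-bundles are indexed by pairs $\delta=(\vec\lambda,L)$ of an $n$-tuple of weights and a level. Their spaces of sections $V_{C,\vec p}(\delta)$ are the spaces of conformal blocks \cite{LS}. We write
\[
V_{C,\vec p}(G)=\bigoplus_\delta V_{C,\vec p}(\delta),\qquad
M_{C,\vec p}(\delta)=\Proj\bigoplus_{k\ge0}V_{C,\vec p}(k\delta)
\]
for the algebra of conformal blocks and the coarse moduli space.

Manon \cite{M1} proposed that the Verlinde formula should be explained by degenerations of these objects to \emph{normal} toric ones. We show that such degenerations do not exist in general, for any group outside types $A$ and $C$.

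We say that a projective variety $X$ \emph{degenerates in one step} to $X_0$ if there is a flat projective family over a smooth connected curve with one fiber $X_0$ and all other fibers isomorphic to $X$. We say that $X$ \emph{degenerates} to $X_0$ if a finite chain of such steps leads from $X$ to $X_0$. No polarization is prescribed. Toric varieties are irreducible, but are not assumed to be normal. Our main result is proved in Section \ref{dihedral}.

\begin{theorem}\label{main}
Suppose that $G$ is not isomorphic to any $SL_m$ or $Sp_{2m}$, and let $n\ge3$. There is a nonempty open cone $\Omega\subset\Pic(\M_{\P^1,\vec p}(G))_\R$ with the following property. For every integral $\delta\in\Omega$, the moduli space $M_{\P^1,\vec p}(\delta)$ is nonempty, does not depend on $\vec p$, and does not degenerate to any toric variety which is smooth in codimension $1$. In particular it does not degenerate to a normal toric variety.
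\end{theorem}

The theorem covers $Spin_m$ for $m\ge7$ and all five exceptional groups. The failure occurs at generic weights and cannot be repaired by passing to a multiple of the line bundle.

Let $V_{0,3}(G)$ be the algebra of a line with three marked points. For a trivalent graph $\Gamma$, Manon \cite{M1} degenerates $V_{C,\vec p}(G)$ to the subalgebra $V_\Gamma(G)\subset\bigotimes_{v}V_{0,3}(G)$ on which all levels agree and the two weights on each internal edge are dual. It is graded by the level and the edge weights. A \emph{Veronese subalgebra} of a multigraded algebra is the sum of its components over a finite index subgroup of the degrees.

\begin{corollary}\label{algebras}
Let $G$ be as in Theorem \ref{main}. Let $A$ be either $V_{\P^1,\vec p}(G)$ with $n\ge3$, or $V_\Gamma(G)$ for a connected trivalent graph of any genus $g\geq 2$ with no leaves and no bridges. Then neither $A$ nor any of its Veronese subalgebras has a flat multigraded degeneration to a normal affine semigroup algebra.
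\end{corollary}

One might hope to recover a toric description by allowing nodes or several components. Call a reduced projective scheme \emph{broken toric} if each irreducible component is a toric variety, the scheme is smooth along the open orbit of each component, and it has at worst double normal crossings in codimension $1$. For $E_8$ this does not help. We number fundamental weights as in Bourbaki.

\begin{theorem}\label{e8}
Let $G=E_8$, $n=3$, and
\[
\delta=\big((15r+5)\omega_1,\ (10r+3)\omega_2,\ (6r+2)\omega_5;\ 30r+10\big),\qquad r\gg0.
\]
Then $M_{\P^1,\vec p}(\delta)\cong\P^8/S_6$. This variety has no one step degeneration to an irreducible broken toric variety. It has no one step degeneration to a reducible one for which the anticanonical divisor of the total space is $\Q$-Cartier and relatively ample.
\end{theorem}

Both theorems rest on an explicit description of some moduli spaces. Let $\Pi\subset PGL_2(\C)$ be a finite non-cyclic group. The quotient map $q:\P^1\to\P^1/\Pi\cong\P^1$ has three branch points, which we take to be $p_1,p_2,p_3$. Let $\gamma_i\in\Pi$ generate the stabilizer of a point over $p_i$. A homomorphism $\phi:\Pi\to G_{ad}$ makes $\Pi$ act on $G$, and we set
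\begin{equation}\label{data}
H=G^{\Pi},\qquad G_i=G^{\gamma_i}\ \ (i\le3),\qquad G_i=G\ \ (i>3),\qquad Y=\prod_{i=1}^n\Fl(G_i).
\end{equation}
The group $H$ is reductive, the $G_i$ are connected and reductive \cite{St}, and $\Fl$ denotes the variety of Borel subgroups. The following is proved in Section \ref{local}.

\begin{theorem}\label{chart}
For any $G$ and any $\phi$, the stack $[Y/H]$ is the nonvanishing locus in $\M_{\P^1,\vec p}(G)$ of a conformal block $s$. There is an open cone $\Omega_\phi$, independent of $\vec p$ and containing the degree of $s$, such that
\[
V_{\P^1,\vec p}(\delta)=H^0(Y,\LL(\delta))^H\qquad\text{for all integral }\delta\in\Omega_\phi .
\]
\end{theorem}

For trivial $\phi$ this is the familiar fact that conformal blocks of large level are tensor invariants. For other $\phi$ the group $H$ can be disconnected, and even finite. Theorem \ref{main} uses a dihedral group. Theorem \ref{e8} uses an icosahedral subgroup of $E_8$ with centralizer $S_6$, which also gives the following formula.

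\begin{corollary}\label{fusion}
Let $G=E_8$, $n=3$, and $\delta_0=(15\omega_1,10\omega_2,6\omega_5;30)$. Given $\mu=(\vec\lambda,L)$, delete the labels at the nodes $1,2,5$ from the affine Dynkin labels of $\lambda_1,\lambda_2,\lambda_3$ respectively, and suppose that the remaining labels are nonnegative. Let $W_\mu$ be the irreducible representation of $Spin_{16}\times SL_9\times(SL_5\times SL_5)$ with these labels. Then $S_6$ acts naturally on $W_\mu$, and
\[
\dim V_{\P^1,\vec p}(\mu+2r\delta_0)=\dim W_\mu^{S_6}\qquad\text{for }r\gg0 .
\]
\end{corollary}

The search for polyhedral descriptions of conformal blocks goes back at least to Kirillov, Mathieu, S\'en\'echal and Walton \cite{KMSW}. Manon constructed normal toric degenerations for $SL_2$ in \cite{M1} and for $SL_3$ in \cite{M2}. Fei \cite[Corollary 8.13]{Fe} has now constructed normal Gorenstein toric degenerations for every $SL_m$ in every genus. By Theorem \ref{main}, the symplectic groups are the only other simple, simply connected groups for which such a theorem can hold.

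Several ingredients of our proofs are borrowed. The passage between equivariant bundles and parahoric torsors is due to Teleman and Woodward \cite{TW} and Balaji and Seshadri \cite{BS}; see also \cite{PR}. The stabilization in Theorem \ref{chart} is an analogue of the stability theorems of Sam and Snowden \cite{SS} and Paradan \cite{Pa} for branching multiplicities. The dividing line in Theorem \ref{main} is Borel's \cite{Bo}: among simple, simply connected groups, only in $SL_m$ and $Sp_{2m}$ does every finite abelian subgroup lie in a torus. For the principle that toric behavior goes with abelian fundamental groups of smooth loci, see Moraga's survey \cite{Mo}.

The obstruction we use is described in Section \ref{obstruction}. It also applies to closed curves of higher genus, and there it separates $SL_3$ from $PGL_3$.

\begin{theorem}\label{pgl}
Let $C$ have genus $g\ge2$, let $m\ge2$, and suppose $(g,m)\ne(2,2)$. The moduli space of topologically trivial semistable $PGL_m$-bundles on $C$ does not degenerate to a toric variety which is smooth in codimension $1$. The same holds if the curve is allowed to vary in the family.
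\end{theorem}

Our results concern degenerations, not numerical identities between fusion coefficients and lattice point counts. They do not settle the following two questions.

\begin{problem}
For $G$ as in Theorem \ref{main} and $C$ of genus at least $2$, does $M_{C,\vec p}(\delta)$ have a normal toric degeneration which does not come from a multigraded degeneration of $V_\Gamma(G)$?
\end{problem}

\begin{problem}
Does $V_{0,3}(E_8)$ have a multigraded degeneration to any affine semigroup algebra, with no restriction on the singularities?
\end{problem}

\section{Description of the obstruction}\label{obstruction}

An open subset of a variety is \emph{big} if its complement has codimension at least $2$. On a big open subset of a normal projective variety every unit is constant.

\begin{definition}
Let $X$ be an integral projective variety, smooth in codimension $1$, over an algebraically closed field of characteristic $0$. We call $X$ \emph{obstructed} if there exist
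\begin{enumerate}
\item a smooth big open set $U\subset X$ and a connected finite \'etale Galois cover $\tilde U\to U$, with group $F$;
\item a line bundle $N$ on $\tilde U$, and lifts $\hat a,\hat b$ to $N$ of two elements $a,b\in F$, such that $\hat a\hat b\ne\hat b\hat a$.
\end{enumerate}
\end{definition}

If $a$ and $b$ commute, then $[\hat a,\hat b]$ is a unit, hence a scalar. It is a root of unity, because a power of $\hat a$ is a scalar. It does not change when the lifts are rescaled.

\begin{lemma}\label{toric}
A projective toric variety which is smooth in codimension $1$ is not obstructed.
\end{lemma}

\begin{proof}
By purity of the branch locus we may take $U$ to be the whole smooth locus; the line bundle and the lifts extend over the missing set. A connected finite \'etale cover of the open torus $T$ is an isogeny $\tilde T\to T$. The variety $\tilde U$ is the normalization of $U$ in $\tilde T$. It is therefore a smooth toric variety, and $F$ is a subgroup of $\tilde T$. Now $N$ has a $\tilde T$-linearization, which gives commuting lifts of $a$ and $b$. Any other lifts are scalar multiples of these.
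\end{proof}

\begin{proposition}\label{specialize}
Let $\X$ be flat and projective over $\C[[t]]$, with special fiber $X_0$ integral and smooth in codimension $1$. If the geometric generic fiber is obstructed, then so is $X_0$.
\end{proposition}

\begin{proof}
Let $d=\dim X_0$. After a finite base change, the data $\tilde U,F,N,\hat a,\hat b$ are defined over $\C((t))$. Let $\tilde\X$ be the normalization of $\X$ in the function field of $\tilde U$. By Abhyankar's lemma, after a further base change $\tilde\X\to\X$ is unramified over the generic point of $X_0$.

Let $\mathcal U\subset\X$ be the smooth locus of the family and $\tilde{\mathcal U}$ its preimage. The map $\tilde{\mathcal U}\to\mathcal U$ is unramified in codimension $1$, so by purity it is an \'etale $F$-torsor. Its special fiber $\tilde U_0$ is an \'etale $F$-torsor over the smooth locus of $X_0$.

We claim that $\tilde U_0$ is connected. The special fiber $\tilde X_0$ is connected, since $\tilde\X$ is connected and proper over $\C[[t]]$. The completed local ring of $\tilde\X$ at a closed point is a normal domain of dimension $d+1$. By Grothendieck's connectedness theorem \cite[XIII, 2.1]{SGA2}, the hypersurface $t=0$ in its spectrum cannot be disconnected by removing a closed set of dimension at most $d-2$. Hence any two components of $\tilde X_0$ are joined by a chain of components meeting in dimension $d-1$. The complement of $\tilde U_0$ in $\tilde X_0$ has dimension at most $d-2$, and the claim follows.

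Since $\tilde{\mathcal U}$ is regular, $N$ extends to a line bundle $\mathcal N$ on it. The lift $\hat a$ is a rational isomorphism $\mathcal N\dashrightarrow a^*\mathcal N$. Its divisor is a multiple of the prime divisor $\tilde U_0=\operatorname{div}(t)$, so after multiplication by a power of $t$ it is an isomorphism. We treat $\hat b$ in the same way and restrict both to $\tilde U_0$. If $ab\ne ba$, the restrictions do not commute. If $ab=ba$, their commutator is the same nontrivial root of unity as before.
\end{proof}

\begin{corollary}\label{nogo}
An obstructed complex variety does not degenerate to a toric variety which is smooth in codimension $1$.
\end{corollary}

\begin{proof}
Being integral and smooth in codimension $1$ is an open condition in flat projective families, so it holds for every member of the chain. In each step the geometric generic fiber is a base change of the general closed fiber. Apply Proposition \ref{specialize} to each step, and then Lemma \ref{toric}.
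\end{proof}

\section{Localizations of the algebra of conformal blocks}\label{local}

Here we prove Theorem \ref{chart}. We keep the notation \eqref{data} and write $\M=\M_{\P^1,\vec p}(G)$. This stack is smooth and irreducible.

Let $\G=(q_*G)^\Pi$ be the group scheme on $\P^1$ of $\Pi$-equivariant maps from the cover to $G$. It is smooth and affine, with Lie algebra $(\mathfrak g\otimes q_*\OO)^\Pi$. Away from $p_1,p_2,p_3$ it is the twist of $G$ by the $G_{ad}$-torsor $E^\circ$ induced from $q$ by $\phi$.

We recall its structure at a branch point $p_i$ from \cite[Section 2]{BS} and \cite{PR}. Choose coordinates $z=u^e$ in which $\gamma_i$ multiplies $u$ by $\zeta$, and write $\phi(\gamma_i)=x(\zeta)$ for a cocharacter $x$ of $G_{ad}$. Then $x(u)$ trivializes $E^\circ$ on the punctured disc. This trivialization identifies $\G(\C[[z]])$ with a parahoric subgroup $\mathcal P_i\subset G(\C((z)))$, and evaluation at $u=0$ is the projection of $\mathcal P_i$ onto its reductive quotient $G_i$. For $i>3$ we put $\mathcal P_i=G(\C[[z]])$.

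\begin{lemma}\label{forget}
There is a smooth surjection $\pi:\M\to\Bun_\G$ whose fiber over the trivial torsor is $Y$. The automorphism group of the trivial torsor is $H$, and it acts on $Y$ through the inclusions $H\subset G_i$.
\end{lemma}

\begin{proof}
Change the local trivializations so that each $\mathcal P_i$ contains the standard Iwahori subgroup $I$, and use them to extend $E^\circ$ to a quasi-parabolic $G_{ad}$-bundle on $\P^1$. We may still change the trivialization at $p_1$ by an element of the normalizer of $I$ in $G_{ad}(\C((z)))$. This normalizer meets every component of the loop group. We can therefore make the extension topologically trivial, and then it lifts to a quasi-parabolic $G$-bundle $E$.

Let $\G'$ be the group scheme of automorphisms of $E$ which preserve the flags. The functor $\operatorname{Isom}(E,-)$ identifies $\M$ with $\Bun_{\G'}$. There is a homomorphism $\G'\to\G$ which is an isomorphism away from $\vec p$ and is the inclusion $I\subset\mathcal P_i$ at $p_i$. Extension of structure group gives $\pi$, which is a fibration with fiber $\prod\mathcal P_i/I=Y$. Finally, maps from $\P^1$ to $G$ are constant, so $\G(\P^1)=G^\Pi=H$.
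\end{proof}

The factor $\mathcal P_i/I$ contains a Schubert line for each node of the affine Dynkin diagram belonging to $\mathcal P_i$. By the description of $\Pic(\M)$ through affine flag varieties \cite{LS}, the degree of $\LL(\vec\lambda,L)$ on this line is the corresponding affine Dynkin label of $\lambda_i$. The label at the node $0$ is $L-\lambda_i(\theta^\vee)$, where $\theta$ is the highest root.

\begin{lemma}\label{open}
The trivial torsor defines an open substack $BH\subset\Bun_\G$, which is the nonvanishing locus of a section of a line bundle.
\end{lemma}

\begin{proof}
Through the evaluation map $q^*\G\to G$, a $\G$-torsor $\mathcal E$ gives a $G$-bundle $\tilde{\mathcal E}$ on the cover. Its adjoint bundle is $\Pi$-equivariant, and $\ad\mathcal E=(q_*\ad\tilde{\mathcal E})^\Pi$.

The bundle $\ad\tilde{\mathcal E}\otimes\OO(-1)$ has Euler characteristic $0$. The inverse of its determinant of cohomology therefore has a canonical section, which is nonzero exactly when $\ad\tilde{\mathcal E}$ is a trivial vector bundle. At any such point
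\[
H^1(\P^1,\ad\mathcal E)=H^1(\P^1,\ad\tilde{\mathcal E})^\Pi=0,
\]
so $\mathcal E$ is an open point of $\Bun_\G$. This stack is irreducible by Lemma \ref{forget}, so it has at most one open point. The trivial torsor is one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{chart}]
Let $s$ be the pullback to $\M$ of the section in Lemma \ref{open}, and let $\sigma$ be its degree. Its nonvanishing locus is $\pi^{-1}(BH)=[Y/H]$.

Each component of $\operatorname{div}(s)$ is cut out by a section $s_j$ of a line bundle, of degree $\sigma_j$ say. Every function on $[Y/H]$ is constant, so the $\sigma_j$ are linearly independent. In particular there are finitely many of them, and $\sigma=\sum n_j\sigma_j$ with all $n_j>0$. Writing $A=V_{\P^1,\vec p}(G)$, we obtain
\begin{equation}\label{localization}
A[1/s]=\Big(\bigoplus_\delta H^0(Y,\LL(\delta))\Big)^H .
\end{equation}

The algebra in parentheses is finitely generated. Indeed, the $\delta$ which are nef on the flag variety $Y$ form a finitely generated monoid, and multiplication of sections of nef line bundles on $Y$ is surjective. As $H$ is reductive, $A[1/s]$ is finitely generated too.

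The homogeneous units of $A[1/s]$ are the scalar multiples of the Laurent monomials in the $s_j$. So $A[1/s]$ is generated by the $s_j^{\pm1}$ together with nonzero homogeneous elements $f_1,\dots,f_l\in A$ which are not units of $A[1/s]$. No nonconstant monomial in the $f_i$ has its degree in $\sum\Q\sigma_j$, since a power of such a monomial would be a unit. Hence there is a linear form $\psi$ with $\psi(\sigma_j)=0$ for all $j$ and $\psi(\deg f_i)\ge1$ for all $i$.

Consider a monomial $\prod f_i^{c_i}\prod s_j^{e_j}$ of degree $\delta=r\sigma+\mu$, with $r>0$ real. Then $\sum c_i\le\psi(\mu)$, and
\[
\sum_j(e_j-rn_j)\sigma_j=\mu-\sum_i c_i\deg f_i .
\]
Fix a norm on $\Pic(\M)_\R$. As the $\sigma_j$ are independent, there is a constant $c>0$, not depending on the monomial, with $|e_j-rn_j|\le c|\mu|$. Put
\[
\Omega_\phi=\{r\sigma+\mu\ :\ c|\mu|<r\}.
\]
For $\delta\in\Omega_\phi$ all the $e_j$ are positive, so the monomial lies in $A$. Thus $A_\delta=A[1/s]_\delta$, which is the assertion.

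Finally, let $p_4,\dots,p_n$ move. The variety $Y$ and the group $H$ do not change. The class of $\LL(\delta)$ in the discrete group $\Pic^H(Y)$ is constant, and so is $\dim A_\delta$ \cite{TUY}. The same cone therefore works for all $\vec p$.
\end{proof}

\section{The dihedral case}\label{dihedral}

We now prove Theorem \ref{main}. Fix a maximal torus $T\subset G$, and let $w_0$ be the longest element of the Weyl group. Let $\Pi$ be the dihedral group generated by $u\mapsto1/u$ and $u\mapsto\zeta u$, where the order of the root of unity $\zeta$ exceeds the Coxeter number. Let $\phi$ be the restriction of a principal homomorphism $PGL_2\to G_{ad}$ which is equal to $\rho^\vee$ on the diagonal torus.

Number the branch points so that $\gamma_1,\gamma_2$ are reflections and $\gamma_3$ generates the rotations. No root is trivial on $\rho^\vee(\zeta)$, so $G_3=T$. The involution $\tau=\phi(\gamma_1)$ inverts $\rho^\vee$, so it normalizes $T$ and represents $w_0$. Put $K=G^\tau$. The elements $\phi(\gamma_1)$ and $\phi(\gamma_2)$ are conjugate under $\rho^\vee(\C^*)$, which centralizes $T$. Therefore
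\begin{equation}\label{Ydihedral}
H=T^{w_0},\qquad Y\cong\Fl(K)\times\Fl(K)\times\Fl(G)^{n-3},
\end{equation}
with $H$ acting diagonally. Put $\bar H=H/Z(G)$.

\begin{lemma}\label{free}
The group $\bar H$ acts freely on a big open subset of $Y$.
\end{lemma}

\begin{proof}
First take $n=3$. A general point of $\M$ is a trivial bundle with three general Borel subgroups, and its automorphism group is $Z(G)$. As $[Y/H]$ is open in $\M$, the group $\bar H$ acts faithfully on $\Fl(K)$.

For any $n$, a nontrivial element of $\bar H$ thus acts nontrivially on each of the first two factors of $Y$. Its fixed locus has codimension at least $2$. A diagonalizable group acts with only finitely many distinct stabilizers, and the lemma follows.
\end{proof}

The hypothesis on $G$ enters only in the next lemma.

\begin{lemma}\label{anticommute}
If $G$ is not of type $A$ or $C$, there are $a,b\in H$ and a line bundle on $\Fl(K)$ to which $a$ and $b$ lift with commutator $-1$.
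\end{lemma}

\begin{proof}
There are long roots $\alpha,\beta$ at an angle of $120^\circ$ with $w_0\alpha=-\alpha$ and $w_0\beta=-\beta$. Indeed, in types $B_m$ $(m\ge3)$, $G_2$, $F_4$, $E_7$ and $E_8$ we have $w_0=-1$, and the long roots contain a system of type $A_2$. In type $D_m$ $(m\ge4)$ take $\alpha_1,\alpha_2$. In type $E_6$ take $\alpha_2,\alpha_4$. Put $a=\alpha^\vee(-1)$ and $b=\beta^\vee(-1)$. These lie in $H$.

The involution $\tau$ preserves the subgroup $J$ of type $A_2$ determined by $\alpha$ and $\beta$, and inverts its maximal torus. Hence $J^\tau\cong SO_3$, and $a,b$ are distinct commuting involutions in this group. Their lifts to $SL_2$ anticommute.

Let $\tilde K$ be the simply connected cover of the derived group of $K$. The map $SL_2\to SO_3\subset K$ lifts to $\tilde K$. Let $c\in\tilde K$ be the image of $-1$. It is central, and it is the commutator of lifts of $a$ and $b$. It suffices to show that $c\ne1$, since $c$ then acts by $-1$ on some $\tilde K$-equivariant line bundle on $\Fl(K)$.

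Let $\xi:\C^*\xrightarrow{\sim}SO_2\subset J^\tau$, and choose a maximal torus $T'$ of $K$ containing its image. As $\tau$ is inner, $T'$ is a maximal torus of $G$, and $\tau$ is conjugation by an element of $T'$. If $c=1$, then $\xi$ lifts to $\tilde K$, so it lies in the coroot lattice of $(K,T')$.

In $J$, the cocharacter $\xi$ is conjugate to $\operatorname{diag}(t,1,t^{-1})$, and so to $\alpha^\vee$. Hence $\xi=\gamma^\vee$ for a long root $\gamma$ of $(G,T')$. Because $\gamma$ is long, $\mathfrak g_\gamma$ is the entire weight $2$ space of $\xi$ in $\mathfrak g$, so it lies in $\operatorname{Lie}J$. The weights of $\xi$ on $\operatorname{Lie}J^\tau$ are $0,\pm1$. Thus $\tau$ acts by $-1$ on $\mathfrak g_\gamma$, and $\gamma$ is not in the root lattice of $K$.

Identify cocharacters with characters by the invariant form with $(\gamma,\gamma)=2$. Every coroot becomes an integer multiple of its root, and $\gamma^\vee$ becomes $\gamma$. The coroot lattice of $K$ is thereby contained in its root lattice, so it does not contain $\xi$. Hence $c\ne1$.
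\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The torus $S=\bar H^\circ$ acts faithfully on $Y$. Hence there is a nonempty open cone of ample classes in $\Pic^H(Y)_\R$ for which the semistable locus is nonempty and equal to the stable locus $Y^s$. The restriction $\Pic(\M)\to\Pic^H(Y)$ is surjective, because $\M$ is smooth, and it kills $\sigma=\deg s$. The preimage of this cone is thus invariant under translation by $\sigma$, so it meets $\Omega_\phi$. Let $\Omega$ be the intersection.

For integral $\delta\in\Omega$, Theorem \ref{chart} gives
\[
M_{\P^1,\vec p}(\delta)=Y^s/\bar H ,
\]
a normal projective variety which does not depend on $\vec p$. We show that it is obstructed.

Let $Y^f\subset Y^s$ be the locus where $\bar H$ acts freely. By Lemma \ref{free}, $U=Y^f/\bar H$ is a smooth big open set. The map $\tilde U=Y^f/S\to U$ is a connected \'etale Galois cover with group $\bar H/S$.

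Pull back the line bundle of Lemma \ref{anticommute} from the first factor of $Y$, and call the result $N_Y$. The lifts to $N_Y$ of elements of $\bar H$ form a central extension $\hat H$ of the abelian group $\bar H$ by $\C^*$. The preimage $\hat S$ of $S$ is a torus. For $y\in\hat H$, the character $x\mapsto[x,y]$ of $\hat S$ has finite order, since a power of $y$ lies in $\hat S$. This character is therefore trivial, and $\hat S$ is central in $\hat H$.

Choose a splitting $S\to\hat S$, and use it to descend $N_Y$ to a line bundle $N$ on $\tilde U$. The lifts of $a$ and $b$ commute with $S$, so they descend to $N$, where their commutator is still $-1$. Thus $M_{\P^1,\vec p}(\delta)$ is obstructed, and Corollary \ref{nogo} applies.
\end{proof}

\begin{remark}
The smallest example is $G=G_2$ with $n=3$. Here $K=SO_4$, and the moduli space is the quotient of $(\P^1)^4$ by the diagonal action of the Klein four group in $PGL_2$. For $Sp_4$ the same construction gives the quotient of $(\P^1)^2$ by an involution of the torus, which is toric.
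\end{remark}

\section{The icosahedral case}\label{icosahedral}

In this section $G=E_8$ and $n=3$. We use Borovik's maximal closed subgroup $(A_5\times S_6).2$ of $E_8(\C)$; see \cite{Bor}, \cite{CG}, \cite{LiS}. It is the normalizer of each of its subgroups $A_5$ and $A_6$. The centralizer of this $A_5$ is $S_6$, and the centralizer of this $A_6$ is finite. For an $A_5$ in $E_8$ with finite centralizer, the elements of orders $2,3,5$ have centralizers of types $D_8$, $A_8$, $A_4A_4$ respectively \cite[1.10]{Lu}.

Let $\phi$ identify the icosahedral group with this $A_5$. Then $H=S_6$, and $\mathcal P_1,\mathcal P_2,\mathcal P_3$ are the maximal parahoric subgroups which omit the nodes $1,2,5$. These nodes have marks $2,3,5$.

\begin{proof}[Proof of Corollary \ref{fusion}]
By the formula for degrees after Lemma \ref{forget}, the line bundles which are trivial on $Y$ are the powers of $\LL(\delta_0)$. Hence $\deg s$ is a positive multiple of $\delta_0$, and $\mu+r\delta_0\in\Omega_\phi$ for $r\gg0$. The restriction of $\LL(\delta_0)$ to $[Y/S_6]$ is a character of $S_6$, so its square is trivial. By the Borel--Weil theorem $H^0(Y,\LL(\mu))=W_\mu^*$, and the linearization of $\LL(\mu)$ gives the action of $S_6$. Now apply Theorem \ref{chart}.
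\end{proof}

A finite subgroup of $PGL(W)$ is \emph{primitive} if it is irreducible and permutes the summands of no nontrivial direct sum decomposition of $W$.

\begin{lemma}\label{p8}
For $\delta$ as in Theorem \ref{e8}, the moduli space is $\P^8/S_6$, where $S_6$ acts primitively, and freely on a big open set.
\end{lemma}

\begin{proof}
We have $\delta=\mu+r\delta_0$ with $\mu=(5\omega_1,3\omega_2,2\omega_5;10)$. Apart from the three deleted nodes, the only nonzero affine label of $\mu$ is a $1$ at the node $0$ of the second point. This is an end node of the diagram $A_8$. So $\LL(\delta)|_Y$ is the pullback of $\OO(1)$ under a projection $Y\to\Fl(G_2)\to\P^8$, where $G_2=G^{\gamma_2}$. For $r\gg0$, Theorem \ref{chart} identifies the moduli space with $\P^8/S_6$.

The subgroup $A_6$ acts irreducibly, since otherwise it would centralize a nontrivial torus of $G^{\gamma_2}$. It has no subgroup of index $3$ or $9$, so the action is primitive.

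Suppose $h\ne1$ fixes a hyperplane pointwise. The number $720$ is a product of $7$ primes, so the normal closure of $h$ is generated by at most $7$ conjugates of $h$. These have a common fixed point in $\P^8$. But the normal closure contains $A_6$, a contradiction.
\end{proof}

Theorem \ref{e8} follows from Lemma \ref{p8} and the next proposition. Its proof uses two results on a pair $(Z,D)$, with $Z$ normal, $D$ reduced and $K_Z+D$ $\Q$-Cartier.
\begin{enumerate}
\item (Kawakita \cite{Ka}.) The pair is log canonical near $D$ if the normalization of $D$, together with the different, is log canonical.
\item (Ambro \cite{Am}.) If the pair is log canonical, it has finitely many log canonical centers. An intersection of centers is a union of centers, and every union of centers is seminormal.
\end{enumerate}

\begin{proposition}\label{primitive}
Let $F\subset PGL(W)$ be a finite, non-abelian, primitive group acting freely on a big open subset of $\P(W)$. Let $\X\to B$ be a one step degeneration of $\P(W)/F$ to $X_0$. Suppose either that $X_0$ is integral, or that $X_0$ is reduced and $-K_\X$ is $\Q$-Cartier and relatively ample. Then $X_0$ is not broken toric.
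\end{proposition}

\begin{proof}
Suppose it is. The fibers are reduced, so $\X$ is normal and stays normal after base change. We shrink $B$ to an affine curve on which a function $t$ cuts out the special point $0$. After a finite base change, the family is a product over $B\setminus0$.

The class group of the generic fiber has rank $1$. If $X_0$ is integral, every vertical divisor is principal near $X_0$, and so $-K_\X$ is $\Q$-linearly equivalent there to a positive multiple of a relatively ample divisor. Thus in both cases $-K_\X$ is $\Q$-Cartier and relatively ample.

\emph{Step 1: the cover.} Let $\tilde\X$ be the normalization of $\X$ in $\P(W)\times(B\setminus0)$. By Abhyankar's lemma we may assume that $\tilde\X\to\X$ is \'etale in codimension $1$, so $\tilde X_0$ is reduced. By purity the cover is \'etale over the open orbit of each component $Z$ of $X_0$. Hence if $\tilde Z$ is a component of $\tilde X_0$ over $Z$, its normalization $\tilde Z^\nu$ is toric, and the finite map $\tilde Z^\nu\to Z$ is equivariant for an isogeny of tori.

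It follows that
\begin{equation}\label{unfaithful}
F\text{ acts faithfully on no $F$-stable irreducible subvariety }P\subset\tilde X_0 .
\end{equation}
To see this, let $\bar P$ be the image of $P$ in $X_0$. Choose a component $\tilde Z\supset P$ and an irreducible subvariety $P'\subset\tilde Z^\nu$ mapping onto $P$. Each torus orbit in $\tilde Z^\nu$ is a torsor over its image in $Z$ under a finite abelian group. So $\C(P')/\C(\bar P)$ is an abelian Galois extension, and hence so is $\C(P)/\C(\bar P)$. The group $F$ acts on $P$ through the Galois group of the latter, which proves \eqref{unfaithful}. We will now construct a subvariety contradicting it.

\emph{Step 2: a log canonical cone.} Since $X_0$ is Cartier and nodal in codimension $1$, the different on its normalization is the reduced conductor. This is contained in the toric boundary. By Kawakita's theorem $(\X,X_0)$ is log canonical. So is $(\tilde\X,\tilde X_0)$, as the cover is \'etale in codimension $1$ \cite[5.20]{KM}.

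Let $m=\dim W$, and let $\tilde F$ be the preimage of $F$ in $SL(W)$. For a nonzero linear form $x$, regard $x^m$ as a rational section of $-K_{\tilde\X/B}$. After a base change ramified to order $m$ at $0$, its divisor is $m\mathcal H$ for an integral Weil divisor $\mathcal H$. Put
\[
\mathcal R=\bigoplus_{k\ge0}H^0(\tilde\X,k\mathcal H),\qquad R=\mathcal R/t\mathcal R .
\]
Concretely, $\mathcal R_k$ consists of those $f\in\OO(B\setminus0)\otimes\operatorname{Sym}^kW^*$ for which $f^m$ extends to a section of $-kK_{\tilde\X/B}$. Thus $\tilde F$ acts on $\mathcal R$. Characters of a finite group are constant in families, so $R_1\cong W^*$ as a representation of $\tilde F$. As $\mathcal H$ is integral and $\tilde X_0$ is reduced, $R$ is reduced and $\Proj R=\tilde X_0$.

The pair $(\Spec\mathcal R,\Spec R)$ is log canonical. Indeed, take a Veronese subring for which the multiple of $\mathcal H$ is Cartier. Blowing up the vertex gives the total space of a line bundle on $\tilde\X$. The zero section and the preimage of $\tilde X_0$ form a log canonical boundary on it. Since $-K_{\tilde\X}$ is a positive multiple of $\mathcal H$, the zero section has coefficient less than $1$ in the crepant pullback; this is the computation in \cite[Lemma 3.1]{Ko}. Finally, $\Spec\mathcal R$ is \'etale in codimension $1$ over the spectrum of the Veronese subring.

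\emph{Step 3: linear forms on the centers.} Let $\Sigma$ be the set of unions of log canonical centers contained in $\Spec R$. It is a finite distributive lattice under union and intersection, and it contains $\emptyset$ and $\Spec R$. Its members are cones, and $\tilde F$ permutes them.

Write $I(Q)\subset R$ for the radical ideal of $Q\in\Sigma$. For $Q,Q'\in\Sigma$ the union $Q\cup Q'$ is seminormal, so the scheme theoretic intersection of $Q$ and $Q'$ is reduced. Therefore
\begin{equation}\label{lattice}
I(Q\cup Q')=I(Q)\cap I(Q'),\qquad I(Q\cap Q')=I(Q)+I(Q').
\end{equation}

The degree $1$ parts $I(Q)_1$ thus form a finite, $\tilde F$-stable, distributive lattice of subspaces of $W^*$. By distributivity its minimal nonzero members are linearly independent. By irreducibility they span $W^*$, and by primitivity there is only one of them. So each $I(Q)_1$ is either $0$ or $W^*$.

By \eqref{lattice} there is a smallest $Q\in\Sigma$ with $I(Q)_1=0$, and it is $\tilde F$-stable. It is also irreducible. Otherwise each of its components would have $I_1=W^*$, and then so would $Q$.

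Let $P\subset\tilde X_0$ be the projectivization of $Q$. The space $W^*$ injects into the domain $R/I(Q)$. An element of $\tilde F$ acting trivially on $P$ fixes every ratio of two elements of $W^*$, so it is a scalar. Hence $F$ acts faithfully on $P$, contradicting \eqref{unfaithful}.
\end{proof}

\section{The algebras, and the case $g>0$}\label{genus}

\begin{proof}[Proof of Corollary \ref{algebras}]
Suppose that $A$, or a Veronese subalgebra, has a multigraded degeneration to a normal affine semigroup algebra. Restrict it to the multiples of a sufficiently divisible degree $\epsilon$. This degenerates $X_\epsilon=\Proj\bigoplus_kA_{k\epsilon}$ to a normal toric variety. For $A=V_{\P^1,\vec p}(G)$, taking $\epsilon\in\Omega$ contradicts Theorem \ref{main}.

Let $A=V_\Gamma(G)$, and fix a vertex $v$. Since $\Gamma$ is trivalent with no bridges, it has no loops, and deleting $v$ leaves a connected graph of genus $g-2$ with three leaves. Choose $\delta=(\vec\lambda,L)$ in the cone $\Omega$ for $n=3$, with nonzero space of conformal blocks.

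By factorization \cite{TUY}, the space of conformal blocks of genus $g-2$ with weights $\vec\lambda^*$ has dimension at least that in genus $0$. So it is nonzero. By factorization again, $\delta$ extends to a degree $\epsilon$ with a nonzero space of conformal blocks at every vertex of $\Gamma$. Then $X_\epsilon$ is the product of the moduli spaces at the vertices, which are normal projective varieties \cite{TW}. The factor at $v$ is obstructed. Pulling back its cover and line bundle shows that $X_\epsilon$ is obstructed, contradicting Corollary \ref{nogo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pgl}]
Let $SU_C(m)$ be the moduli space of semistable bundles of rank $m$ and trivial determinant, and let $J$ be the Jacobian. The space in question is $SU_C(m)/J[m]$, where $J[m]$ acts by tensor product \cite{BLS}. As $(g,m)\ne(2,2)$, the stable locus is a smooth big open set.

A stable bundle fixed by an element of order $d>1$ is a direct image from the corresponding cyclic \'etale cover. Such bundles with trivial determinant form a family of dimension at most $(m^2/d-1)(g-1)$. Its codimension is at least $m^2(1-1/d)(g-1)\ge2$. So $J[m]$ acts freely on a big open set.

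Let $N$ be the theta line bundle. By \cite{BNR}, sending a bundle to its theta divisor identifies $H^0(SU_C(m),N)^*$ with $H^0(J^{g-1},m\Theta)$. Under this identification $J[m]$ acts projectively by translations. The commutator pairing of lifts to $N$ is therefore the Weil pairing or its inverse, and it is nontrivial.

Thus $SU_C(m)/J[m]$ is obstructed, and Corollary \ref{nogo} applies. This argument works over any algebraically closed field of characteristic $0$. Since Proposition \ref{specialize} refers only to the geometric generic fiber, it also covers families in which the curve varies.
\end{proof}

\end{document}
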